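# Identification and Inference with Invalid Instruments of Unknown Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** An invalid instrument may have to be controlled for, dropped, or itself instrumented. With correlated instruments and unknown violation types, existing majority and plurality rules do not apply. Suppose that there are $k$ instruments and $K$ treatments, and that the valid instruments outnumber those violating both exclusion and exogeneity by $q>K$. I show that for every correlation structure, almost every first stage and all violations, at most $\max\{1,(k-K-1)/(q-K)\}$ values of the treatment effect are consistent with the data. The bound is sharp. It also holds for a confidence set, with constants that do not depend on $k$, $K$ or the correlations. For one treatment and a first-stage $F$-statistic of order $F$, consistent inference has a sharp threshold at $2k/\log_2F$ valid instruments.

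**Keywords:** Instrumental variables, invalid instruments, falsification adaptive set, majority rule

## 1 Introduction

Researchers with several instrumental variables (IVs) often believe that some are valid without knowing which. An instrument can fail because it affects the outcome directly or because it is correlated with the error. Apfel and Windmeijer (2022, henceforth AW) show that this distinction matters when instruments are correlated. The first kind, a *confounder*, must be included as a control. The second kind, a *collider*, must be dropped.

AW extend the falsification adaptive set (*FAS*) of Masten and Poirier (2021) to all patterns of these violations. With $k$ instruments, their generalized *FAS* spans $k2^{k-1}$ just-identified estimands. It contains the treatment effect $\beta$ if one instrument is valid and relevant and no instrument has both violations.

This leaves open whether further valid instruments can pin down $\beta$. The available answers are the majority rule (Kang et al., 2016; Windmeijer et al., 2019), the plurality rule (Guo et al., 2018) and their extensions to several treatments (Liang et al., 2022; Mei et al., 2026). These rules count zeros in the projection of the structural error on the instruments. A single collider can make every coefficient of that projection non-zero. And with exponentially many patterns, one might expect exponentially many spurious values on which several instruments agree.

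This paper makes three contributions. First, I find the largest number of values that can survive, for any number of treatments and allowing instruments with both violations. With one treatment, assuming two valid instruments instead of one reduces the candidates from $k2^{k-1}$ to at most $k-2$ when $k\ge3$. A valid majority leaves one candidate.

Second, I show that this bound withstands sampling error. With high probability, a confidence set that searches over all patterns lies in essentially the same number of small balls, uniformly in the dimensions and correlations.

Third, I determine the statistical cost of not knowing the types. With $q$ valid instruments, the cost is a factor of about $2^{k/q}$ in the length of a confidence set, and no procedure avoids it.

The confidence set is a union of Anderson and Rubin (1949) sets, an idea due to Kang et al. (2022). The geometric fact behind the first result is the linear case of Mather's (1973) theorem on generic projections, for which I give a short proof. The resulting count has the form of the generalized Singleton bound in list decoding (Shangguan and Tamo, 2020; Brakensiek et al., 2023), where errors are sparse in a known basis. The main technical step here is a quantitative, dimension-free version of the projection result.

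Section 2 states the model and Section 3 derives the identified set. Section 4 treats inference and Section 5 the number of valid instruments needed. Section 6 returns to AW's application. Proofs are in the Appendix.

## 2 Model and Assumptions

Consider
$$Y=X'\beta+Z'\gamma+U,\qquad \operatorname{cov}(Z,U)=\alpha,$$
with $K$ treatments $X$ and $k>K$ putative instruments $Z$. Exogenous controls have been partialled out, and $\Sigma=\operatorname{var}(Z)$ is nonsingular. Writing $y=\operatorname{cov}(Z,Y)$ and $x=\operatorname{cov}(Z,X)$, the model says that
$$y=x\beta+\Sigma\gamma+\alpha.\tag{1}$$
I call the $k\times K$ matrix $x$ the first stage. As in AW, $Z_\ell$ is *valid* if $\gamma_\ell=\alpha_\ell=0$ and *endogenous* if both are non-zero. Let $\|\cdot\|_0$ count non-zero elements, and let $|\cdot|$ be the Euclidean or Frobenius norm.

**Assumption 1.** Limited invalidity: $\|\gamma\|_0+\|\alpha\|_0\le k-q$.

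Thus the number of valid instruments, less the number of endogenous ones, is at least $q$. AW also impose the next assumption, which I use only where stated.

**Assumption 2.** No endogenous instruments: $\gamma_\ell\alpha_\ell=0$ for all $\ell$.

**Definition 1.** The *support* of a value $b\in\mathbb R^K$ is
$$v(b)=k-\min\{\|\gamma\|_0+\|\alpha\|_0:\ y-xb=\Sigma\gamma+\alpha\}.$$

Any solution $(b,\gamma,\alpha)$ of (1) reproduces the data when we set $U=Y-X'b-Z'\gamma$. The sharp identified set under Assumption 1 is therefore
$$\mathcal B_q=\{b:v(b)\ge q\}.$$
Let $\mathcal B_q^\circ\subseteq\mathcal B_q$ be the identified set when Assumption 2 is added. If $K=1$ and all of AW's transformed instruments are relevant, then $\mathcal B_1^\circ$ consists of their $k2^{k-1}$ estimands, and its convex hull is the generalized *FAS*.

Let $\mathcal W_q$ be the family of subspaces spanned by $k-q$ linearly independent columns of $(\Sigma,I_k)$. Then $b\in\mathcal B_q$ if and only if $y-xb\in W$ for some $W\in\mathcal W_q$. For $\mathcal B_q^\circ$, use the subfamily $\mathcal W_q^\circ$ in which no instrument contributes both of its columns. These families have at most $4^k$ and $\binom kq2^{k-q}$ members, respectively.

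## 3 The Identified Set under Violations of Unknown Type

With one treatment and exclusion violations only, each relevant instrument supports one value, so at most $k/q$ values survive. Here an instrument can support $2^{k-1}$ values, one for each choice of controls. Nevertheless, the overidentifying restrictions that hold at different values turn out to be linearly independent. This limits their total number.

**Theorem 1.** *Let $K<q\le k$.*

*(i) For every $\Sigma$ there is a Lebesgue-null set of first stages outside which the following holds for all $y$. If $b_1,\dots,b_L$ are distinct, $L\ge2$ and each $v(b_i)>K$, then*
$$\sum_{i=1}^L\{v(b_i)-K\}\le k-K-1.\tag{2}$$
*Consequently,*
$$\#\mathcal B_q\le\max\left\{1,\left\lfloor\frac{k-K-1}{q-K}\right\rfloor\right\},\tag{3}$$
*and Assumption 1 point-identifies $\beta$ if $q\ge(k+K)/2$.*

*(ii) The bound is sharp. There are matrices $\Sigma$ arbitrarily close to $I_k$ such that, for almost every $x$, some $y$ makes $\#\mathcal B_q^\circ$ equal to the right side of (3).*

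*(iii) Fix $\Sigma$, $\beta$ and violations $(\gamma,\alpha)$ satisfying Assumption 1, and let $y$ be given by (1). Then $\mathcal B_q=\{\beta\}$ for almost every $x$.*

In part (i) the violations may be chosen in the least favourable way given the first stage. Part (iii) shows that $K+1$ valid instruments, net of endogenous ones, suffice when the violations are not so chosen. Both parts cover endogenous instruments, for which the generalized *FAS* has no guarantee.

The exceptional set in part (i) involves only the observable pair $(\Sigma,x)$. It plays the role of the relevance condition in the usual majority rule. Relevance of each instrument is no longer enough, as the first example shows. Throughout, $e_j$ denotes the $j$-th unit vector.

**Example 1.** Let $K=1$ and let all instruments have variance $1$ and correlation $1/2$. Set $x=\Sigma e_1+e_2$ and $y=\Sigma e_1$. All elements of $x$ and $\Sigma^{-1}x$ are non-zero. Yet $b=0$ fits with $Z_1$ as the only confounder, and $b=1$ fits with $Z_2$ as the only collider. At this exceptional first stage, even $k-1$ valid instruments do not identify $\beta$.

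**Example 2.** Let $K=1$, $x=(1,1,1,1,1)'$, $y=(0,0,-35,-15,-7)'$ and
$$\Sigma=\begin{pmatrix}I_2&A\\A'&I_3\end{pmatrix},\qquad A=\frac14\begin{pmatrix}0&1&2\\1&-1&-1\end{pmatrix}.$$
The instruments $Z_1$ and $Z_2$ agree on $b=0$ without controls, on $b=5$ with controls $Z_3,Z_4$, and on $b=7$ with controls $Z_3,Z_5$. This gives $k-2=3$ values. Exclusion violations alone would allow at most two.

## 4 Inference with Many Instruments

Theorem 1 concerns exact agreement between instruments. In a sample, each of exponentially many patterns has a chance to fit approximately. I study this in the normal model for the reduced-form estimates, with known variances.

Multiply the OLS coefficients of $(Y,X')$ on $Z$ by $\sqrt n\,\Sigma^{1/2}$, and transform $(Y,X)$ linearly so that the reduced-form errors have identity variance. Call the results $S_Y$ and $S_X$. I restrict $\beta$ to the unit ball.

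**Assumption 3.** Normal reduced form:
$$S_X=\mu+E_X,\qquad S_Y=\mu\beta+m+E_Y,\qquad |\beta|\le1,$$
where $\mu=\sqrt n\,\Sigma^{-1/2}x$ and $m=\sqrt n\,\Sigma^{-1/2}(\Sigma\gamma+\alpha)$. The matrix $\Sigma$ is known, and the elements of $(E_Y,E_X)$ are independent standard normal.

Let $Q_W$ be the projection on the orthogonal complement of $\Sigma^{-1/2}W$. Define
$$CS_q=\Big\{b:\ |b|\le1,\ \min_{W\in\mathcal W_q}|Q_W(S_Y-S_Xb)|^2\le(1+|b|^2)\chi^2_{q,0.95}\Big\},\tag{4}$$
and define $CS_q^\circ$ in the same way from $\mathcal W_q^\circ$. At the true $W$ and $\beta$, the squared norm in (4) is distributed as $(1+|\beta|^2)\chi^2_q$. Hence $CS_q$ has coverage at least 95% under Assumption 1 for every first stage, including weak and exceptional ones. The same holds for $CS_q^\circ$ under Assumptions 1 and 2.

Example 1 shows that no valid confidence set can be small at every first stage. To describe its size at most first stages, I write
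$$\mu=\mu_0+\rho G,\tag{5}$$
where $\mu_0$ is arbitrary and $G$ has independent standard normal elements, independent of the errors. When $K=1$ and $\mu_0=0$, the expected first-stage $F$-statistic is $1+\rho^2$. Coverage does not rely on (5).

**Theorem 2.** *Fix an integer $L\ge1$ and numbers $\eta>0$ and $M\ge1$. There are constants $\kappa=\kappa(L)>0$ and $C=C(L,\eta,M)$ with the following property. Suppose that Assumption 3 and (5) hold, with any $\Sigma$, $\mu_0$ and $\rho>0$, and that*
$$(L+1)(q-K)\ge k-K+\eta k.\tag{6}$$
*Then, with probability at least $1-e^{-k}$ over $S_X$, simultaneously for all vectors $S_Y$ with $\|(S_Y,S_X)\|_{op}\le M\rho\sqrt k$, the set $CS_q$ is contained in $L$ balls of radius*
$$C\,(\rho^{-1}+e^{-k})^{\kappa}.$$
*If $K=1$ or $L=1$, one can take $\kappa=1/L$.*

Apart from the slack $\eta k$, condition (6) is exactly the condition under which (3) allows at most $L$ values. The conclusion holds for all $S_Y$ at once, so the violations may depend on the first stage in any way. The only restriction on their size is the observable norm bound. The number of treatments may be proportional to $k$, and $\Sigma$ may be arbitrarily ill-conditioned.

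With one treatment and a fixed share $q/k$ above one half, $CS_q$ lies in one interval of length $O(\rho^{-1}+e^{-k})$. With a share above one third it lies in two short intervals, and so on. These are the same numbers of candidates as when all violations are known to be of the exclusion type.

## 5 The Number of Valid Instruments Needed

Theorem 2 keeps the share of valid instruments away from zero, whereas Theorem 1(iii) needs only two when $K=1$. The next result shows how small the share can be in a sample.

Call a confidence set *honest* if it has coverage at least 95% at every parameter value satisfying Assumptions 1–3. Length means Lebesgue measure. Expectations are over $G$ and the errors, with $(\beta,\gamma,\alpha)$ held fixed.

**Theorem 3.** *Let $K=1$, and let Assumptions 1–3 and (5) hold.*

*(i) If $q\ge2$, then for all $\Sigma$, $\mu_0$ and $(\beta,\gamma,\alpha)$,*
$$E\,\mathrm{length}(CS_q^\circ)\le66\,\frac kq\,\frac{2^{k/q}}\rho .$$

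*(ii) Let $q\ge1$, $\mu_0=0$ and $2^{k/q}\ge100\log(3q)$. There is a $\Sigma$ such that every honest confidence set $CS$ satisfies*
$$\sup_{\beta,\gamma,\alpha}E\,\mathrm{length}(CS)\ge\min\left\{1,\frac{2^{k/q}}{100\,\rho\log(3q)}\right\}.$$

The two bounds have the same exponential term, which gives the following threshold directly.

**Corollary 1.** *In the setting of Theorem 3, let $\mu_0=0$, $F=\rho^2\to\infty$, $q\ge2$ and $\log\log(3q)=o(\log F)$. Suppose that*
$$q=(a+o(1))\,\frac{2k}{\log_2F}.$$
*If $a>1$, the expected length of $CS_q^\circ$ tends to zero, uniformly in $\Sigma$ and the violations. If $0<a<1$, there are matrices $\Sigma$ for which every honest confidence set eventually has worst-case expected length at least $1$.*

If the possible violation type of each instrument is known, there are only $\binom kq$ patterns, and the proof of part (i) gives the bound $131(k/q)/\rho$. The factor $2^{k/q}$ is thus the cost of not knowing the types.

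The case $q=1$ of part (ii) is the assumption behind the generalized *FAS*. Under that assumption, informative inference can require an $F$-statistic of order $4^k$.

## 6 Empirical Example

AW study the roads and trade application of Duranton et al. (2014), with instruments *Plan*, *Railroads* and *Exploration*. Their estimated generalized *FAS* is $[-0.61,3.74]$. If two instruments are valid, there are six patterns. Table 1 arranges AW's just-identified estimates by pattern.

**Table 1: Estimates from the two instruments taken as valid**

| Valid pair | Third instrument dropped | Third instrument controlled for |
|---|---|---|
| Plan, Railroads | 0.55, 1.09 | 0.40, 1.18 |
| Plan, Exploration | 0.55, 0.13 | 0.22, −0.02 |
| Railroads, Exploration | 1.09, 0.13 | 3.74, −0.61 |

A pattern survives in the population when the two estimands in its cell coincide. Here the bound (3) equals one, so outside the exceptional first stages all surviving cells give the same value. Assuming two valid instruments therefore identifies $\beta$, without naming the third instrument or classifying its violation. A confidence set would require the joint variance of the estimates, and I have not re-estimated the model.

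## 7 Conclusions

The majority rule extends to invalid instruments of unknown type at almost every first stage, provided that endogenous instruments are counted twice. With fewer valid instruments, the data leave a short list of values whose maximal length is given by (3). A union of Anderson–Rubin sets localizes $\beta$ to such a list with many instruments and treatments. The cost of agnosticism about types is bounded when valid instruments form a fixed share, and grows exponentially in $k/q$.

Some limits remain. The finite-sample results assume normal estimates with known variances. I do not claim that the exponent in Theorem 2 is optimal. The lower bound in Theorem 3 uses large violations by weakly correlated instruments. Finally, like the generalized *FAS*, the set (4) is computed by enumerating patterns.

## Appendix

### A.1 Generic Projections

Subspaces are called *independent* if their sum is direct. In this subsection and the next, $W^\perp$ is the space of linear functionals that vanish on $W$.

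**Lemma 1.** *Let $\mathcal W$ be a finite family of subspaces of a finite-dimensional real space $E$. For almost all $x_1,\dots,x_K\in E$, with span $\Lambda$, the following holds. If the vectors $w_i\in W_i\in\mathcal W$, $i=1,\dots,L$, are distinct and congruent modulo $\Lambda$, then the spaces $(W_i+\Lambda)^\perp$ are independent.*

*Proof.* First let $K=1$. There are countably many choices of $L$ and $W_1,\dots,W_L$, so fix one. The set
$$\{(x,y,b_1,\dots,b_L):\ \text{the }b_i\text{ are distinct and }y-b_ix\in W_i\text{ for all }i\}$$
is semialgebraic. It is therefore a finite union of smooth manifolds (Bochnak et al., 1998). By Sard's theorem, almost every $x$ is a regular value of the projection of each manifold on its first component.

Take such an $x$ and write $w_i=y-b_ix$. At this point the differential of the projection has a linear right inverse $\xi\mapsto(\xi,T\xi,\delta_1(\xi),\dots,\delta_L(\xi))$. Differentiating the constraints gives
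$$T\xi-b_i\xi-\delta_i(\xi)x\in W_i\quad\text{for all }\xi\in E.$$
Every functional $\nu$ that vanishes on $W_i$ and $x$ thus satisfies $\nu T=b_i\nu$. Eigenspaces for distinct eigenvalues are independent, which proves the case $K=1$.

Now suppose that the conclusion holds for $\Lambda'=\operatorname{span}(x_1,\dots,x_{K-1})$. In $E/\Lambda'$, apply the case $K=1$ to the family of all intersections of images of members of $\mathcal W$. Its conclusion holds for the image of almost every $x_K$.

Group the $w_i$ by their images in $E/\Lambda'$. Within a group $g$, the spaces $(W_i+\Lambda')^\perp$ are independent by hypothesis. Their sum $N_g$ is the annihilator of the intersection of the images of these $W_i$, and that intersection contains the group's common image. The case $K=1$ shows that the spaces $N_g\cap x_K^\perp$ are independent across groups. For $i\in g$,
$$(W_i+\Lambda)^\perp=(W_i+\Lambda')^\perp\cap x_K^\perp\subseteq N_g\cap x_K^\perp,$$
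so all these spaces are independent. The exceptional set is a countable union of semialgebraic sets, and Fubini's theorem completes the induction. ∎

### A.2 Proof of Theorem 1

*(i)* Apply Lemma 1 to the columns of $x$ and the family of all spans of columns of $(\Sigma,I_k)$. Also discard the null set on which $x$ has rank below $K$, or on which its span $\Lambda$ meets a member of dimension at most $k-K$ non-trivially.

Choose $W_i\ni y-xb_i$ of dimension $k-v(b_i)$. The vectors $y-xb_i$ are distinct. If $y\in\Lambda$, each would lie in $\Lambda\cap W_i=\{0\}$, which is impossible for $L\ge2$. So $(\Lambda+\mathbb Ry)^\perp$ has dimension $k-K-1$. It contains the independent spaces $(W_i+\Lambda)^\perp$, which have dimensions $v(b_i)-K$. This proves (2), and the remaining claims follow.

*(ii)* Let $L$ be the right side of (3). If $L=1$, take $y=0$. Otherwise choose disjoint sets of instruments: a set $V$ of size $q$, a single instrument $*$, and sets $G_1,\dots,G_{L-1}$ of size $q-K$. This uses $L(q-K)+K+1\le k$ instruments.

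Define the $q\times K$ matrix $U_i=(e_1+ie_{K+1},e_2,\dots,e_K)$, and let the columns of $A_i$ be a basis of the null space of $U_i'$. Let $\Sigma$ be the identity except for the blocks $\Sigma_{V*}=te_{K+1}$ and $\Sigma_{VG_i}=tA_i$ and their transposes. It is positive definite for small $t>0$.

Set $y_V=0$ and $y_*=1$. Then $b_0=0$ fits with $V$ valid and all other instruments treated as colliders. For $i\ge1$, treat $G_i\cup\{*\}$ as confounders instead. All rows of (1) outside $V$ can be solved for the violations, and the rows in $V$ become
$$Hb-te_{K+1}=tA_i(y_{G_i}-x_{G_i}b),\qquad H=te_{K+1}x_*-x_V.$$
This can be solved for $y_{G_i}$ when $b=b_i:=ti(U_i'H)^{-1}e_1$. The $b_i$ are rational functions of $x$, and at $H=(e_1,\dots,e_K)$ they equal $tie_1$. Hence $b_0,\dots,b_{L-1}$ are defined and distinct for almost every $x$. Part (i) rules out further values.

*(iii)* Let $w=\Sigma\gamma+\alpha$. If $b\ne\beta$ lies in $\mathcal B_q$, then $w+x(\beta-b)\in W$ for some $W\in\mathcal W_q$. Pass to $\mathbb R^k/W$, which has dimension $q>K$. If the image of $w$ is zero, the image of $x$ has rank below $K$. Otherwise the span of the image of $x$ contains a fixed non-zero vector. Both events are null. ∎

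### A.3 A Quantitative Lemma

Let $Q_0,\dots,Q_L$ be orthogonal projections on $\mathbb R^k$. Define the space of $k\times(L+1)$ matrices
$$\mathcal D=\Big\{N=(n_0,\dots,n_L):\ Q_in_i=n_i,\ \sum_in_i=0\Big\},\qquad D=\dim\mathcal D.$$

**Lemma 2.** *There are $c\in(0,1/2]$ and $\kappa\in(0,1]$, depending only on $L$, with the following property. Let $a_0,\dots,a_L$ lie in the unit ball of $\mathbb R^r$, $r\le L+1$, with pairwise distances at least $\Delta$. Suppose that $0<\theta\le1\le M$ and $\varepsilon^\kappa\le c\theta\Delta/M$.*

*Then there are $p\ge1$, an $r\times p$ matrix $R$ with orthonormal columns, and a subspace $\mathcal K\subseteq\mathbb R^{k\times p}$ of dimension at least $pD/L$ such that*
$$|P_{\mathcal K}(uR)|\le\theta\sqrt k$$
*whenever $z\in\mathbb R^k$ and $u\in\mathbb R^{k\times r}$ satisfy*
$$|z|,\ \|u\|_{op}\le M\sqrt k,\qquad |Q_i(z-ua_i)|\le2\varepsilon\sqrt k\quad\text{for all }i.\tag{A.1}$$
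*Here $P_{\mathcal K}$ is the orthogonal projection on $\mathcal K$. If $r=1$ or $L=1$, one can take $\kappa=1/L$.*

The point is that $R$ and $\mathcal K$ do not depend on $(z,u)$.

*Proof.* All constants in this proof depend only on $L$. For a monomial $f$ on $\mathbb R^r$, let $v_f=(f(a_0),\dots,f(a_L))'$, and let $\Phi_f$ be the matrix with rows $f(a_i)a_i'$. Summing $f(a_i)n_i'(z-ua_i)$ over $i$ and using (A.1) gives, for $N\in\mathcal D$,
$$|\langle N\Phi_f,u\rangle|\le M\sqrt k\,|Nv_f|+C_1\varepsilon\sqrt k\,|N|,\tag{A.2}$$
where $\langle\cdot,\cdot\rangle$ is the trace inner product.

The polynomial $\prod_{l\ne i}(t-a_l)'(a_i-a_l)/|a_i-a_l|^2$ equals one at $a_i$ and zero at the other points. Its absolute coefficients sum to at most $((\sqrt r+1)/\Delta)^L$. Hence, for some $c_1>0$ and every matrix $N$ with $L+1$ columns,
$$\max_{\deg f\le L}|Nv_f|\ge(c_1\Delta)^L|N|.\tag{A.3}$$

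*Step 1: a decomposition of $\mathbb R^{L+1}$.* Take $c<c_1$ small, put $s_0=(c\theta\Delta/M)^L$, and let $0<s\le s_0$. Start from $H_0=\{h:\sum_ih_i=0\}$.

Given $H_j\ne\{0\}$, with projection $\Pi_j$, choose a monomial $f$ of least degree with $|\Pi_jv_f|>s$. By (A.3) there is one of degree at most $L$, and it is not constant. Divide it by one of its variables to obtain $f_j$. Then
$$|\Pi_jv_{f_j}|\le s<\|\Pi_j\Phi_{f_j}\|_{op}.$$
Let $P_j$ project on the left singular vectors of $\Pi_j\Phi_{f_j}$ with singular values above $s$. Let $R_j$ hold the corresponding right singular vectors, and let $p_j\ge1$ be their number. Define $H_{j+1}$ by $\Pi_{j+1}=\Pi_j-P_j$. The process ends after $J\le L$ steps, with $\sum_jP_j=\Pi_0$ and $\sum_jp_j=L$.

Each $H_{j+1}$ is determined by $H_j$, $f_j$ and $p_j$. So, as $s$ varies, the number of subspaces that can occur is bounded in terms of $L$. The norms and singular values ever compared with $s$ thus form a set of at most $n_L$ numbers, where $n_L$ depends only on $L$.

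Put $\Gamma=2L+2$. One of the intervals $(s_0^{\Gamma^{i+1}},s_0^{\Gamma^i}]$, $i=0,\dots,n_L$, contains none of these numbers. Let $s$ be its right endpoint. Then
$$|\Pi_jv_{f_j}|\le s^\Gamma,\qquad\|\Pi_{j+1}\Phi_{f_j}\|_{op}\le s^\Gamma.\tag{A.4}$$
With $\kappa=1/(L\Gamma^{n_L+1})$, the hypothesis on $\varepsilon$ also gives $\varepsilon\le s^\Gamma$.

*Step 2: a decomposition of $\mathcal D$.* Put $\tau_j=s^{2(L-j)}$ and $\mathcal D_0=\mathcal D$. For $j=0,\dots,J-1$, use the singular value decomposition of $N\mapsto NP_j$ to split $\mathcal D_j=\mathcal E_j\oplus\mathcal D_{j+1}$, so that
$$|NP_j|\ge\tau_j|N|\ \text{ on }\mathcal E_j,\qquad|NP_j|\le\tau_j|N|\ \text{ on }\mathcal D_{j+1}.$$
Every $N\in\mathcal D$ equals $\sum_jNP_j$. On $\mathcal D_J$ this gives $|N|^2\le Ls^4|N|^2$, so $\mathcal D_J=\{0\}$ for small $c$. Hence $\sum_j\dim\mathcal E_j=D$, and some $j$ has $\dim\mathcal E_j\ge p_jD/L$.

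*Step 3: the subspace $\mathcal K$.* For $N\in\mathcal E_j$, put $A=NP_j\Phi_{f_j}$. Then $A=AR_jR_j'$ and $|A|\ge s\tau_j|N|$. Since $N\in\mathcal D_j$, we also have $|N-N\Pi_j|\le\sqrt L\,s^2\tau_j|N|$. Together with (A.4) and $s^\Gamma\le s^2\tau_j$, this gives
$$|Nv_{f_j}|+|N\Phi_{f_j}-A|\le C_2s^2\tau_j|N|.$$
Now (A.2) yields, for small $c$,
$$|\langle AR_j,uR_j\rangle|=|\langle A,u\rangle|\le C_3Ms^2\tau_j\sqrt k\,|N|\le C_3Ms\sqrt k\,|A|\le\theta\sqrt k\,|AR_j|.$$
The map $N\mapsto AR_j$ is injective on $\mathcal E_j$. Take $\mathcal K$ to be its image and $R=R_j$.

*The case $r=1$.* Write $T_jN=Nv_{t^j}$, so that $T_0=0$ on $\mathcal D$ and $N\Phi_{t^{j-1}}=T_jN$. Carry out the splitting of Step 2 with the maps $T_1,\dots,T_L$ and the thresholds $\tau_j=(2C_1\varepsilon/\theta)(2M/\theta)^{j-1}$.

If $\varepsilon^{1/L}\le c\theta\Delta/M$ with $c$ small, then $\tau_L<(c_1\Delta)^L$. By (A.3), the space left after the last splitting is zero. So one of the $L$ pieces, say that of $T_j$, has dimension at least $D/L$. On this piece, (A.2) gives $|(T_jN)'u|\le\theta\sqrt k\,|T_jN|$. Take $\mathcal K$ to be its image under $T_j$, and $R=1$.

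*The case $L=1$.* Here $N=(n_0,-n_0)$. Take $R=(a_0-a_1)/|a_0-a_1|$, let $\mathcal K$ be the space of these $n_0$, and apply (A.2) with $f=1$. ∎

### A.4 Proof of Theorem 2

If $\zeta$ is a $d$-dimensional normal vector with any mean and variance at least $I_d$, then
$$\Pr(|\zeta|\le t\sqrt d)\le(t\sqrt e)^d.\tag{A.5}$$
Indeed, its density is at most $(2\pi)^{-d/2}$, and the ball has volume at most $(2\pi et^2)^{d/2}$. Markov's inequality gives $\chi^2_{q,0.95}\le20q$, so every $b\in CS_q$ satisfies
$$|Q_W(S_Y-S_Xb)|\le7\sqrt q\quad\text{for some }W\in\mathcal W_q.\tag{A.6}$$

Put $z=S_Y/\rho$, $\bar x=S_X/\rho$ and $\varepsilon=7/\rho+e^{-k}$. The elements of $\bar x$ are independent normal with a common variance of at least one. We may assume $\varepsilon\le1$, since otherwise one ball suffices for large $C$. Let $\Delta=M\varepsilon^\kappa/(c\theta)$, with $c$ and $\kappa$ from Lemma 2 and $\theta$ chosen below.

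Let $r=\min\{K,L+1\}$, and fix an $\varepsilon/M$-net of the unit ball of $\mathbb R^r$ with at most $(3M/\varepsilon)^r$ points. Consider all tuples $(W_i,a_i)_{i=0}^L$ with $W_i\in\mathcal W_q$ and with net points $a_i$ at pairwise distances at least $\Delta$. Because $\varepsilon\ge e^{-k}$, there are at most $C_4^k$ tuples. Constants now depend only on $(L,\eta,M)$.

For each tuple, apply Lemma 2 with $Q_i=Q_{W_i}$. By (6),
$$D\ge(L+1)q-k\ge LK+\eta k,\qquad\text{so}\qquad\dim\mathcal K\ge p(K+\eta k/L).$$
Fix also a $\theta/M$-net of the $K\times p$ matrices with orthonormal columns, with at most $(3\sqrt pM/\theta)^{pK}$ members. By (A.5), for small $\theta$, the probability that some member $O$ satisfies $|P_{\mathcal K}(\bar xO)|\le2\theta\sqrt k$ is at most
$$\Big(\frac{3\sqrt pM}\theta\Big)^{pK}\Big(2\theta\sqrt{eL/\eta}\Big)^{p(K+\eta k/L)}\le(C_5\theta^{\eta/L})^k.$$
Choose $\theta$ so small that $C_4C_5\theta^{\eta/L}\le e^{-1}$. With probability at least $1-e^{-k}$, no tuple has such an $O$. This event depends only on $S_X$.

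On this event, take $S_Y$ satisfying the norm bound, and suppose that $L$ balls of radius $2\Delta$ cannot cover $CS_q$. Then $CS_q$ contains points $b_0,\dots,b_L$ at pairwise distances above $2\Delta$. Choose a $K\times r$ matrix $B$ with orthonormal columns whose span contains them, and round each $B'b_i$ to a net point $a_i$.

As $\varepsilon/M\le\Delta/2$, the $a_i$ are at least $\Delta$ apart. By (A.6), the pair $z$ and $u=\bar xB$ satisfies (A.1). Lemma 2 gives $|P_{\mathcal K}(\bar xBR)|\le\theta\sqrt k$. Rounding $BR$ to its net gives an $O$ with $|P_{\mathcal K}(\bar xO)|\le2\theta\sqrt k$, a contradiction. ∎

### A.5 Proof of Theorem 3

*(i)* For $b\ne\beta$, the vector $S_Y-bS_X$ is normal with variance at least $\rho^2(b-\beta)^2I_k$. Let $N=\#\mathcal W_q^\circ$. By (A.5), the analogue of (A.6) for $CS_q^\circ$, and a union bound,
$$\Pr(b\in CS_q^\circ)\le\min\{1,(t_0/|b-\beta|)^q\},\qquad t_0=12N^{1/q}/\rho.$$
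The integral over $b$ is at most $2t_0q/(q-1)\le4t_0$. The claim follows from $N^{1/q}\le(ek/q)2^{k/q-1}$.

*(ii)* Put
$$\lambda=\log(3q),\quad d=\lambda^{-1/2},\quad r=\lfloor k/q\rfloor-1,\quad R=d(2^r-1)/2.$$
The hypothesis gives $2^r-1\ge2^{k/q}/5$, and hence
$$R/2\ge2^{k/q}/(20\sqrt\lambda)\ge5\sqrt\lambda.\tag{A.7}$$

*The design.* Form $q$ mutually uncorrelated blocks. In each block, take uncorrelated variables $\xi,Z_0,\dots,Z_{r-1}$ with unit variance. The block's instruments are $Z_0,\dots,Z_{r-1}$ and
$$Z_V=\xi-\sum_jc_jZ_j,\qquad c_j=2^jd/T,$$
where $T$ is a large number. Any remaining instruments have unit variance and are uncorrelated with all others. Express $(S_Y,S_X)$ in the orthonormal basis that replaces each $Z_V$ by its $\xi$. This rotation preserves Assumption 3 and (5).

Let $Z_V$ be valid. Let the $Z_j$ with $j\in\mathcal A$ be colliders and the others confounders. Then the coordinates $m_j$ are unrestricted, and (1) gives $m_\xi=\sum_{j\in\mathcal A}c_jm_j$.

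Given $\mu$ and a value $b$ of the effect, choose $m_j=T-b\mu_j$. Treat the remaining instruments as confounders, with violations that give their coordinates of $S_Y$ mean zero. In each block, $S_Y$ then has mean $T$ in coordinate $j$. In coordinate $\xi$ its mean is
$$b\mu_\xi+dJ-b\sum_{j\in\mathcal A}c_j\mu_j,\qquad J=\sum_{j\in\mathcal A}2^j.\tag{A.8}$$
The pattern $\mathcal A$ can produce any $J\in\{0,\dots,2^r-1\}$.

*Random patterns.* Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density. Given $\mu$, draw $J\in\mathbb Z$ independently in each block, with probability proportional to $\phi_1(w)$, where $w=b\mu_\xi+dJ-R$. Replace $J$ by $0$ if it is outside $\{0,\dots,2^r-1\}$.

Let $\mathbb P_b$ be the resulting law of the data. It is a mixture of laws that satisfy Assumptions 1–3 with effect $b$, so $\mathbb P_b(b\in CS)\ge0.95$.

Poisson summation gives, for all $a$ and all $\sigma^2\ge1/2$,
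$$\Big|d\sum_{J\in\mathbb Z}\phi_\sigma(dJ-a)-1\Big|\le2\sum_{l\ge1}e^{-2\pi^2\sigma^2l^2\lambda}\le3e^{-\pi^2\lambda}.$$
This has two consequences for $w$ before any replacement. First, $\phi_1(w)\phi_1(t-w)=\phi_{\sqrt2}(t)\phi_{1/\sqrt2}(w-t/2)$. So the law of $w$ plus standard normal noise is within $7e^{-\pi^2\lambda}$ of $N(0,2)$ in total variation. Second, $Ee^{w^2/4}\le1.5$, so that $\Pr(|w|>5\sqrt\lambda)\le1.5e^{-25\lambda/4}$.

Now let
$$|b|\le b_*:=\min\{1,2^{k/q}/(100\rho\lambda)\}.$$
By (A.7), no replacement occurs in a block where $|\mu_\xi|\le5\rho\sqrt\lambda$ and $|w|\le5\sqrt\lambda$. As $T\to\infty$, the last term of (A.8) changes the law of the data by an amount that tends to zero in total variation, uniformly in $b$.

Compare $\mathbb P_b$ with the law in which the $\xi$-coordinates of $S_Y$ are replaced by $N(R,2)$ variables, independent of each other and of the rest. That law does not depend on $b$. For large $T$, the total variation distance between the two is at most
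$$q\big(2e^{-25\lambda/2}+1.5e^{-25\lambda/4}+7e^{-\pi^2\lambda}\big)+0.005<0.01.$$

It follows that $\mathbb P_0(b\in CS)\ge0.93$ for all $|b|\le b_*$. By Fubini's theorem, the expected length of $CS$ under $\mathbb P_0$ is at least $1.86\,b_*$. Under $\mathbb P_0$ the violations are drawn independently of $\mu$. Some fixed choice of violations therefore gives an expected length of at least $b_*$. ∎
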